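# The Exact Complexity of General Solutions of the Abel Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine what a finite formula for the general solution of an Abel equation must contain. A formula may use composition, differentiation, implicit functions, quadratures and linear differential systems. For the first-kind equation with general polynomial coefficients of degree $d$, special functions of $4d+2$ variables are necessary and sufficient. For an arbitrary holomorphic family of equations, auxiliary nonlinear systems with $r$ arbitrary functions suffice if and only if $r$ is at least the number of functional moduli of the family. This number is $n-2$ for the general equation of degree $n$ in the unknown. Exact results follow for the second kind and for Liénard equations.

**Keywords**: Abel differential equation; general solution; superposition of functions; Liénard equation

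**MSC code**: 34A05, 34M15, 12H05

## 1. Introduction

An Abel equation is either of the first kind,

$$y'=f_3(x)y^3+f_2(x)y^2+f_1(x)y+f_0(x),\qquad f_3\neq0, \tag{1}$$

or of the second kind,

$$[g_1(x)Y+g_0(x)]Y'=F_2(x)Y^2+F_1(x)Y+F_0(x). \tag{2}$$

We treat (1) as the case $n=3$ of

$$y'=P(x,y)=f_n(x)y^n+\dots+f_0(x),\qquad f_n\ne0,\quad n\ge3. \tag{3}$$

Zhao [1] asserts that (1) with $f_0=0$, and hence (2), can always be solved by quadratures. This is incorrect. Formula (25) of [1] is fractional linear in the constant of integration, so the functions it describes satisfy a Riccati equation. A quadratic polynomial in $y$ cannot agree with a cubic one at infinitely many values.

Many integrable classes are known [2]. A rational first-order equation has a Liouvillian first integral exactly when it is transversely affine (Singer [3]). It has one obtainable from linear differential equations exactly when it is transversely projective (Casale [4]). Demina [5] classifies the Liouvillian integrable non-resonant polynomial Liénard equations. For equations containing arbitrary functions, Maximovič's theorem, as recovered by Schmidt [6], restricts solution by quadratures, and the Lie–Scheffers theorem [7] restricts superposition rules.

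These results do not say whether a formula exists once arbitrary special functions and auxiliary nonlinear equations are admitted. That question is akin to the analytic form of Hilbert's 13th problem [8, 9]. A related count of arbitrary functions for linear equations is due to Tsui [10]. We answer the question with matching upper and lower bounds, for polynomial coefficients (Theorems 2 and 4) and for arbitrary ones (Theorems 3 and 5). Theorem 1, the criterion behind the polynomial case, extends Casale's obstruction to these larger classes of formulas.

The use of Kähler differentials follows Ax [11], and the idea of testing functions by the chain rule is taken from Wilkie [12].

## 2. Preliminary

We define the two kinds of formula and then prove one lemma. All functions are holomorphic germs.

**Formulas with special functions.** Let $\mathcal S_s$ be the smallest class of germs, at any points and in any number of variables, that contains the polynomials and *all* germs of at most $s$ variables, and is closed under the following operations:

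- (a) composition and partial differentiation;
- (b) solving $F(w,z)=0$ for $z$ at a point where $F_z\neq0$;
- (c) passing from matrices $A_i(t,\lambda)$ to an invertible matrix $Z(t,\lambda)$ with $\partial Z/\partial t_i=A_iZ$ for all $i$. There may be any number of variables $t_i$ and at most $s$ parameters $\lambda_j$.

Operation (c) includes quadratures. By induction, the germs of a member of $\mathcal S_s$ at nearby points also belong to $\mathcal S_s$.

Consider a rational equation with $e\ge0$ parameters,

$$y'=R(x,y,a),\qquad a=(a_1,\dots,a_e). \tag{4}$$

A *general solution* is a solution germ $\Phi(x,c,a)$ with $\Phi_c\not\equiv0$. The *complexity* $\sigma$ of (4) is the least $s$ such that $\mathcal S_s$ contains a general solution. By (b), this covers implicit and parametric solutions. Clearly $\sigma\le e+2$. Note that $\mathcal S_{e+1}$ already permits linear equations in $x$ with $c$ and all the $a_i$ as parameters.

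Put $X=\partial_x+R\partial_y$, and let $\mathbf k$ be the algebraic closure of $\mathbb C(a)$. We use two conditions.

- **(A)** The equation $XS+2R_yS=R_{yyy}$ has no solution $S\in\mathbf k(x,y)$.
- **(B)** If $XB-R_yB=\sum\kappa_iR_{a_i}$ with $B\in\mathbf k(x,y)$ and $\kappa_i\in\mathbf k$, then all $\kappa_i=0$.

Condition (A) says that (4) is not transversely projective. Condition (B) says that no parameter can be removed by an infinitesimal rational substitution. By the Nullstellensatz, both persist when $\mathbf k$ is replaced by any field containing $\mathbb C(a)$.

**Formulas with auxiliary systems.** Now let the coefficients $f_i(x,a)$ of (3) depend holomorphically on a point $a$ of a complex Banach space. For the *general equation*, $a$ is the tuple $(f_0,\dots,f_n)$ of bounded holomorphic functions on a disc.

An *$r$-formula* starts from $x$ and the $f_i$ as known functions. The $x$-derivatives of known functions are known, and so are arbitrary holomorphic functions of finitely many known functions. In addition, one may finitely often adjoin the components of a solution $z(x,a,c)$ of a system, of any size, of either type

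$$z'=Az\qquad\text{or}\qquad z'=v_0\,G(z,v_1,\dots,v_r). \tag{5}$$

Here $A$ and the $v_k$ are known, and $G$ is any holomorphic map. The initial values may depend holomorphically on $(a,c)$ in any way. We work near a generic point.

The classical substitution $y=\varphi u+\psi$, with

$$\psi=-\frac{f_{n-1}}{nf_n},\qquad \varphi=\exp\int P_y(x,\psi)\,dx,\qquad t=\int f_n\varphi^{n-1}dx,$$

takes (3) to

$$\frac{du}{dt}=\tilde P=u^n+\sum_{j\in I}J_j(t,a)u^j,\qquad I=\{0,\dots,n-2\}\setminus\{1\}. \tag{6}$$

The *number of functional moduli* $\rho$ is the largest number of the $J_j$ whose $t$-derivatives of all orders are functionally independent as functions of $a$.

**Differential forms.** Fix a general solution $\Phi$ of (4). Let $\mathcal M$ be the field of meromorphic germs in $(x,c,a)$, and put $C=\ker\partial_x$. Let $\Omega=\Omega_{\mathcal M/C(x)}$ be the space of Kähler differentials, with exterior derivative $\delta$. The partial derivatives act on $\Omega$ by $\partial(h\,\delta g)=(\partial h)\delta g+h\,\delta(\partial g)$ and commute with $\delta$.

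We shall repeatedly use a standard fact, proved by differentiating a shortest relation:

$(*)$ *In a differential module over a differential field, elements with zero derivative that are independent over the constants are independent over the field.*

The form $\omega=\delta\Phi/\Phi_c$ satisfies $\partial_x\omega=0$ and $\delta\omega=\omega\wedge\partial_c\omega$. For $\alpha=(\alpha_0,\dots,\alpha_e)$ put

$$\omega_\alpha=\partial_c^{\alpha_0}\partial_{a_1}^{\alpha_1}\cdots\partial_{a_e}^{\alpha_e}\omega/\alpha!,$$

and write $\varepsilon_0,\dots,\varepsilon_e$ for the unit multi-indices. The Leibniz rule gives equations of Godbillon–Vey type:

$$\partial_x\omega_\gamma=0,\qquad \delta\omega_\gamma=\sum_{\alpha+\beta=\gamma+\varepsilon_0}\beta_0\,\omega_\alpha\wedge\omega_\beta. \tag{7}$$

**Lemma** Under (A) and (B), the forms $\omega_\alpha$ are linearly independent over $\mathcal M$.

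**Proof**: Condition (A) excludes rational solutions of each of the equations

$$Xh+R_yh=R_{yy};\qquad XN=mR_yN\quad(m\ge1,\ N\ne0);\qquad XH=0\quad(H_y\ne0). \tag{8}$$

Indeed, $H$ gives $N=1/H_y$ with $m=1$, then $N$ gives $h=N_y/(mN)$, and $h$ gives $S=h_y+h^2/2$.

Since $\Phi_c\neq0$, the germ $\Phi$ is transcendental over $\mathbb C(a,x)$. By (8), the $\partial_x$-constants of $\mathbb C(a,x,\Phi)$ are $\mathbb C(a)$. A differential subfield is linearly disjoint from $C$ over its own constants, so $\Phi$ is transcendental over $C(x)$.

If $\Phi_c$ were algebraic over $C(x,\Phi)$, its norm would solve the second equation of (8). Hence $\omega_0$ and $\omega_{\varepsilon_0}$ are independent. The quotient of $\Omega$ by their span is $\Omega_{\mathcal M/F}$, where $F=C(x,\Phi,\Phi_c)$.

Give $\alpha$ the weight $\alpha_0-1+2(\alpha_1+\dots+\alpha_e)$. The remaining indices are exactly those of positive weight, and in (7) the weights of $\alpha$ and $\beta$ add up to that of $\gamma$.

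Suppose the remaining forms are dependent in $\Omega_{\mathcal M/F}$. By $(*)$ there is a relation $\sum\kappa_\gamma\omega_\gamma=0$ over $C$. Choose one of least top weight and apply $\delta$. Only forms of smaller positive weight occur, and these are independent. Therefore

$$(\beta_0-\alpha_0)\,\kappa_{\alpha+\beta-\varepsilon_0}=0$$

for all $\alpha,\beta$ of positive weight. Taking $\alpha=\varepsilon_i$ with $i\ge1$, or $\alpha=2\varepsilon_0$, shows that $\kappa_\gamma=0$ unless $\gamma$ is one of $\varepsilon_1,\dots,\varepsilon_e,2\varepsilon_0,3\varepsilon_0$.

The relation therefore reads $\delta v=0$ in $\Omega_{\mathcal M/F}$, where

$$v=\sum_i\kappa_i\frac{\Phi_{a_i}}{\Phi_c}+\kappa'\frac{\Phi_{cc}}{\Phi_c}+\kappa''\left(\frac{\Phi_{ccc}}{\Phi_c}-\frac32\frac{\Phi_{cc}^2}{\Phi_c^2}\right)$$

and the coefficients lie in $C$ and are not all zero. So $v$ is algebraic over $F$, and

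$$\partial_xv=\Big(\sum\kappa_iR_{a_i}\Big)\Phi_c^{-1}+\kappa'R_{yy}\Phi_c+\kappa''R_{yyy}\Phi_c^2 .$$

The normalized trace of $v$ is an element of $F$ with the same derivative. Expand it as a Laurent series $\sum v_j(x,\Phi)\Phi_c^j$, whose derivative is $\sum(Xv_j+jR_yv_j)\Phi_c^j$. The terms $j=-1,1,2$ give $\kappa_i=0$, $\kappa'=0$ and $\kappa''=0$, by (B), (8) and (A) respectively. This is a contradiction. ∎

## 3. Main Results

### 3.1 The Abel equation of the first kind

We begin with a criterion. It is stated for (4) so that it serves both kinds.

**Theorem 1** If (A) and (B) hold, then $\sigma=e+2$. For a single equation ($e=0$), $\sigma=2$ if (A) holds and $\sigma=0$ otherwise.

**Proof**: Call an $\mathcal M$-subspace $E\subset\Omega$ *admissible* if it is stable under all partial derivatives, satisfies $\delta E\subset E\wedge\Omega$, and the $\omega_\alpha$ are independent modulo $E$. By the Lemma, $0$ is admissible. By Zorn's lemma there is a maximal admissible $E$.

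For a germ $f$ and a tuple $w$ of holomorphic germs in $(x,c,a)$ such that $f(w)$ is defined, put

$$\theta_f=\delta\big(f(w)\big)-\sum_i f_{,i}(w)\,\delta w_i,$$

where $f_{,i}$ are the partial derivatives of $f$. Direct calculation gives

$$\theta_{fg}=f(w)\theta_g+g(w)\theta_f,\qquad \partial\theta_f=\sum_i(\partial w_i)\theta_{f_{,i}},\qquad \delta\theta_f=-\sum_i\theta_{f_{,i}}\wedge\delta w_i. \tag{9}$$

Let $\mathcal A$ be the class of germs $f$ such that $\theta_g\in E$ for every $w$ and every derivative $g$ of $f$ of order $\ge0$. We show that $\mathcal S_{e+1}\subset\mathcal A$. This proves the first assertion, because $w=(x,c,a)$ gives $\theta_\Phi=\delta\Phi\notin E$.

The class $\mathcal A$ contains the polynomials, and the chain rule shows that it is closed under (a) and (b). After adding a constant, a germ of at most $e+1$ variables is a case of (c) with no variables $t_i$. So only (c) remains.

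Let the $A_i$ have entries in $\mathcal A$, and fix $w=(t,\lambda)$. Let $E'$ be spanned by $E$ and the $\theta_g$, where $g$ runs over the derivatives of the entries of $Z$. By (9), $E'$ has the first two properties of an admissible space. If it has the third, then $E'=E$ by maximality, as required.

Let $\hat Z$ and $\hat A_i$ be the Taylor series in $L$ of $Z(t,\lambda+L)$ and $A_i(t,\lambda+L)$. Apply $\theta$ coefficientwise and put

$$\eta=\hat Z^{-1}\theta_{\hat Z}=\sum_\beta\eta_\beta L^\beta .$$

We now work in $\Omega/E$. The entries of the $\eta_\beta$ span $E'/E$, since the linear system eliminates derivatives in $t$. Also $\theta_{\hat A_i\hat Z}=\hat A_i\theta_{\hat Z}$, so (9) gives

$$\partial\eta=\sum_j(\partial\lambda_j)\,\partial_{L_j}\eta. \tag{10}$$

Let $W$ be the $C$-span of the $\omega_\alpha$, and let $U_k$ be the $C$-span of the entries of the $\eta_\beta$ with $|\beta|\le k$. We must show that $\mathcal MW\cap\mathcal MU_k=0$ for every $k$.

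*Case 1: some $\partial_x\lambda_j\neq0$.* There are at most $e+1$ functions $\lambda_j$ of $e+2$ variables. So a nonzero vector field $\xi$ with coefficients in $\mathcal M$ annihilates all of them, and $\xi$ is not a multiple of $\partial_x$.

By (10), $\xi\eta=0$. Thus $\mathcal MW\cap\mathcal MU_k$ is finite-dimensional and $\xi$-stable. But $\xi$ raises the top order $|\alpha|$ of every nonzero element of $\mathcal MW$ by one, since it multiplies the leading symbol by a nonzero linear form. The intersection is therefore zero.

*Case 2: all $\lambda_j\in C$.* Then $\delta\lambda_j=0$, and $\partial_x\eta=0$ by (10). With $\Gamma=\sum\hat A_i\delta t_i$ we have $\delta\hat Z=\theta_{\hat Z}+\Gamma\hat Z$ and, by (9), $\delta\theta_{\hat Z}=\Gamma\wedge\theta_{\hat Z}$. Hence

$$\delta\eta=-\eta\wedge\eta\quad\text{in }\Lambda^2(\Omega/E),$$

and so $\delta U_k\subset\Lambda_C^2U_k$.

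Put $U=W\cap U_k$. By $(*)$ and (7), we have $\mathcal MW\cap\mathcal MU_k=\mathcal MU$ and

$$\delta U\subset\Lambda_C^2W\cap\Lambda_C^2U_k=\Lambda_C^2U.$$

Contract with the functional on $W$ that takes the coefficient of $\omega_0$. By (7), $U$ is then stable under the shift $\omega_\gamma\mapsto(\gamma_0+1)\omega_{\gamma+\varepsilon_0}$. Since $U$ is finite-dimensional, $U=0$.

Finally, let $e=0$, so that (B) is vacuous. If (A) fails with solution $S$, the linear system

$$\chi_{yy}=\tfrac12S\chi,\qquad \chi_x=-R\chi_y+\tfrac12R_y\chi$$

is compatible. The ratio of two independent solutions is a first integral in $\mathcal S_0$, so $\sigma=0$. ∎

**Theorem 2** Let $f_0,\dots,f_n$ in (3) be polynomials of degree $d\ge1$, with all their coefficients as parameters. Then

$$\sigma=(n+1)(d+1)-2 .$$

In particular, $\sigma=4d+2$ for equation (1).

**Proof**: Let $p(y)$ be the coefficient of $x^d$ in $P$. Affine changes of $x$ and of $y$, with coefficients algebraic in the parameters, give

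$$p=y^n+0\cdot y^{n-1}+\dots+1,\qquad f_n=x^d+0\cdot x^{d-1}+\cdots. \tag{11}$$

The remaining $e=(n+1)(d+1)-4$ coefficients and the four constants of the substitution are local coordinates at a generic parameter value. So the normalized family has the same complexity as the full one, and it suffices to check (A) and (B) for it.

*There is no algebraic solution.* We may check this before normalizing. A Puiseux solution at $x=\infty$ is bounded, since otherwise $f_ny^n$ dominates all other terms. It therefore starts with a root $y_0$ of $p$. Each root determines exactly one solution, a power series in $1/x$ with coefficients in $\mathbb C[a,y_0,1/p'(y_0)]$.

If this series were algebraic, finitely many series $x^{-j}y^i$ would be linearly dependent. Dependence is expressed by the vanishing of minors, so it survives specialization. As $p$ is irreducible over $\mathbb C(a)$, we may specialize to $P=x^dy+1$ and $y_0=0$. But an algebraic solution of $y'=x^dy+1$ would be entire, hence a polynomial, which is impossible by degree.

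It follows that a rational function $T$ with $XT+\nu P_yT\in\mathbf k[x,y]$, where $\nu\in\mathbb Z$, is a polynomial. Indeed, an irreducible factor $F$ of its denominator would divide $XF$, and would thus define an algebraic solution.

*Condition (A).* If $S\neq0$ is a polynomial of degree $j$ in $y$, then $XS+2P_yS$ has degree $j+n-1$ in $y$. It cannot equal $P_{yyy}$, which is nonzero of degree $n-3$.

*Condition (B).* Let $XB-P_yB=Q=\sum\kappa_iP_{a_i}$, so that $B$ is a polynomial. The operator $X-P_y$ takes degree $j\neq n$ in $y$ to degree $j+n-1$, and it takes $b(x)P$ to $(bP)_x$. Hence $B=bP+\beta$ with $\beta=\beta_1(x)y+\beta_0(x)$, and

$$Q=(bP)_x+\beta_x+\beta_1P-\beta P_y. \tag{12}$$

The products $bf_n$ and $bf_{n-1}$ are polynomials, and $f_n,f_{n-1}$ are coprime. So $b$ and $\beta$ are polynomials.

Suppose $m=\max(\deg b-1,\deg_x\beta)\ge1$. Let $\hat b$ be the coefficient of $x^{m+1}$ in $b$, and $\hat\beta$ that of $x^m$ in $\beta$. The terms of (12) in $x^{m+d}$ give

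$$[(m+d+1)\hat b+\hat\beta_1]\,p=\hat\beta\,p' .$$

As $p$ has at least three simple roots, $\hat\beta=0$ and then $\hat b=0$, a contradiction.

Thus $b=b_1x+b_0$ and $\beta\in\mathbf k[y]$. By (11), the coefficients of $x^dy^{n-1}$, $x^dy^n$ and $x^d$ in $Q$ vanish. This gives

$$\beta_0=0,\qquad (d+1)b_1+(1-n)\beta_1=0,\qquad (d+1)b_1+\beta_1=0,$$

so $b_1=\beta_1=0$. The coefficient of $x^{d-1}y^n$ then gives $b_0=0$. Hence $Q=0$ and all $\kappa_i=0$. ∎

We turn to arbitrary coefficients, where special functions of any number of variables are free of charge.

**Theorem 3** A holomorphic family of equations (3) has a general solution given by an $r$-formula if and only if $r\ge\rho$. Necessity holds even if all functions of $(x,a)$, including particular solutions, are counted as known.

For the general equation, $\rho=n-2$, and no $r$-formula with $r<n-2$ gives even a particular solution.

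**Proof**: Use $(t,a,c)$ as coordinates and put $D=\partial_t$. This preserves both types in (5). In this proof $\mathcal M$ is the field of fractions of the holomorphic germs in $(t,a,c)$, and $\delta$ is the ordinary differential in $(a,c)$ at fixed $t$. Choose $I_0\subset I$ of size $\rho$ such that the $\delta J_i$, $i\in I_0$, are independent over $\mathcal M[D]$.

*Sufficiency.* For $j\notin I_0$, take the least $k_j$ such that $\delta D^{k_j}J_j$ is a combination of the $\delta D^kJ_j$ with $k<k_j$ and finitely many $\delta D^kJ_i$ with $i\in I_0$, say with $k\le l$. By the rank theorem, near a generic point $D^{k_j}J_j$ is a holomorphic function of $t$ and those derivatives. Therefore the functions

$$t,\quad u,\quad D^kJ_j\ \ (j\notin I_0,\ k<k_j),\quad D^kJ_i\ \ (i\in I_0,\ k<l)$$

satisfy a system of the second type in (5), with $v_0=dt/dx$ and the $\rho$ functions $D^lJ_i$ as $v_1,\dots,v_\rho$.

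*Necessity.* Count $\varphi$ and $t$ as known. At any stage of the formula, let $E$ be the $\mathcal M$-span of the differentials of the known functions. Put $K=\{h\in\mathcal M:\delta h\in E\}$. This is a differential field, algebraically closed in $\mathcal M$.

Suppose $\delta h=\sum h_i\delta w_i$ with $w_i\in K$ and the $\delta w_i$ independent. Then $\sum\delta h_i\wedge\delta w_i=0$, so $h_i\in K$ by Cartan's lemma. Hence $E=\mathcal M\otimes_K\Omega_K$, where $\Omega_K$ is the $K$-span of $\delta K$.

Initially $u\notin K$, because $u_c\neq0$. Consider the step, adjoining $z$, at which $u$ enters the field. From now on $E$ and $K$ refer to the stage just before it. Thus $u$ is transcendental over $K$, and $\delta u\in E+\sum\mathcal M\,\delta z_i$.

Take $\mu\ne0$ with $D\mu=-\tilde P_u\mu$. Linearizing (6) and (5) gives

$$D(\mu\,\delta u)=\sum_{j\in I}\mu u^j\delta J_j,\qquad D\,\delta z=A_1\delta z+\sum_kb_k\,\delta v_k .$$

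In the linear case the $v_k$ are the entries of $A$. If $Z$ is a fundamental matrix for $A_1$, then $Z^{-1}\delta z$ and $\mu\,\delta u$ have zero derivative modulo $E$. By $(*)$, we can write $\mu\,\delta u=p\,\delta z+\zeta$, where $\zeta\in E$ and the row vector $p$ satisfies $Dp=-pA_1$. Applying $D$ gives

$$\sum_{j\in I}\mu u^j\,\delta J_j=\sum_k\gamma_k\,\delta v_k+D\zeta,\qquad\gamma_k=p\,b_k. \tag{13}$$

Let $\mathcal D=K[D]$ and $M=\sum_k\mathcal D\gamma_k\subset\mathcal M$. We estimate the rank of $M$ in two ways.

First, $\operatorname{rank}M\le r$. In the linear case the $\gamma_k$ are the products $p_iz_j$. Their $K$-span is $D$-stable, so the rank is $0$. In the other case we may assume $v_0\ne0$. Then $\gamma_0=pG$ and $\gamma_k=v_0\,pG_{v_k}$ for $k\ge1$, and these $r+1$ generators satisfy

$$v_0D\gamma_0=\sum_{k\ge1}(Dv_k)\gamma_k.$$

Second, $\operatorname{rank}M\ge\rho$. If $q\in K[u]$ has degree $m\neq n$, then $\mu^{-1}D(\mu q)$ has degree $m+n-1$. Modulo $n-1$, the elements of $I$ are distinct from each other and from $n$. So the polynomials $\mu^{-1}D^k(\mu u^j)$ have distinct degrees, and the $\mu u^j$, $j\in I$, are independent over $\mathcal D$.

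Let $N\subset\Omega_K$ be a finitely generated $\mathcal D$-module containing the $\delta J_j$ and $\delta v_k$, with $\zeta\in\mathcal M\otimes_KN$. Pass to the skew field of fractions of the Ore domain $\mathcal D$ and clear denominators. For each $i\in I_0$ this yields a $\mathcal D$-linear map $\pi_i:N\to\mathcal D$ such that, for $j\in I_0$, $\pi_i(\delta J_j)\neq0$ exactly when $j=i$.

Write $L^*$ for the formal adjoint of an operator $L$. The map $h\otimes\nu\mapsto\pi_i(\nu)^*h$ is well defined on $\mathcal M\otimes_KN$ and vanishes on derivatives. Applied to (13), it gives

$$\sum_{j\in I}\pi_i(\delta J_j)^*(\mu u^j)\in M,\qquad i\in I_0 .$$

These $\rho$ elements are independent over $\mathcal D$. Hence $\rho\le r$.

*The general equation.* The values $f_i^{(l)}(x)$ with $l\le k$ are rational in the $t$-derivatives of order at most $k+1$ of the $n+1$ functions $x,\varphi,\psi,J_j$. At fixed $x$ these values have independent differentials, and passing to fixed $t$ changes the differentials only by multiples of $\delta x$. So the derivatives of order at most $k+1$ of $\delta x,\delta\varphi,\delta\psi,\delta J_j$ span a space of dimension at least $(n+1)(k+1)$.

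A relation over $\mathcal M[D]$ would bound this dimension by $nk+O(1)$. These $n+1$ forms therefore generate the initial space $E$ freely, and $\rho=n-2$.

Suppose a particular solution had $\delta u$ in this initial space, with coefficient $L\in\mathcal M[D]$ at $\delta J_0$. The linearized equation would give $(D-\tilde P_u)L=1$, which is impossible. So $u\notin K$ initially, and the necessity proof applies to every solution. ∎

**Remark**: The general Abel equation of degree $n\ge4$ cannot be solved through any finite chain of Abel equations of lower degree and linear systems, whatever analytic substitutions are made between the steps. Indeed, by (6) such a chain is an $(n-3)$-formula.

### 3.2 The Abel equation of the second kind

We first apply Theorem 1 to

$$YY'+f(x)Y+g(x)=0, \tag{14}$$

which describes the phase curves of the Liénard equation $\ddot x+f(x)\dot x+g(x)=0$.

**Theorem 4** Let $f,g\in\mathbb C(a)[x]$ be coprime, with $1\le l=\deg g\le m=\deg f$. Suppose that no nonzero $\mathbf k$-combination of the $\partial_{a_i}$ sends $(f,g)$ to a pair

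$$\big((bf)'+\beta f,\ (bg)'+2\beta g\big),\qquad b=b_1x+b_0,\quad b_0,b_1,\beta\in\mathbf k. \tag{15}$$

Then (14) has complexity $e+2$. In particular:

- every single such equation has $\sigma=2$;
- the van der Pol family $f=a(x^2-1)$, $g=x$ has $\sigma=3$;
- the family of all $f,g$ of degrees $m\ge l\ge1$ has $\sigma=m+l+1$.

**Proof**: Here $R=-f-g/y$. Odani's theorem [13] (see also [14]) states that $\dot x=y$, $\dot y=-fy-g$ has no invariant algebraic curve if $fg\neq0$, $\deg g\le\deg f$ and $g/f$ is not constant. It applies over $\mathbf k$, which is isomorphic to $\mathbb C$ as a field.

As in Theorem 2, the functions $S$ and $B$ must therefore lie in $\mathbf k[x,y,y^{-1}]$. For $T=\sum T_j(x)y^j$, the coefficient of $y^j$ in $XT+\nu R_yT$ is

$$T_j'-(j+1)fT_{j+1}-(j+2-\nu)gT_{j+2}. \tag{16}$$

For (A), the right-hand side is $6g/y^4$. The lowest terms give $S_j=0$ for $j<-2$, then $S_{-2}=3/2$, and then $f+gS_{-1}=0$. This contradicts coprimality.

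For (B), the right-hand side is $-\tilde f-\tilde g/y$, where $(\tilde f,\tilde g)=\sum\kappa_i\partial_{a_i}(f,g)$. The lowest terms give $B_j=0$ for $j<-1$. So $B=bR+\sum_{j=0}^q\beta_jy^j$ with $b=-B_{-1}/g$.

The coefficient of $y^{-2}$ gives $\beta_0=0$. Thus $bf$ and $bg$ are polynomials, and hence so is $b$. The other coefficients give

$$(bg)'+2g\beta_1=\tilde g,\qquad (bf)'+f\beta_1+3g\beta_2=\tilde f, \tag{17}$$

$$\beta_j'=(j+1)f\beta_{j+1}+(j+3)g\beta_{j+2}\qquad(j\ge1).$$

Suppose $q\ge2$ and $\beta_q\neq0$. Then $\deg\beta_j=(q-j)(m+1)$ for $1\le j\le q$. With $h=\deg\beta_1>0$, the leading coefficients in (17) satisfy

$$(h+l+1)\hat b=-2\hat\beta_1,\qquad (h+m+1)\hat b=-\hat\beta_1 .$$

This forces $l=h+2m+1$, which is false. So $\beta_2=0$, $\beta_1$ is constant and $\deg b\le1$. Then $(\tilde f,\tilde g)$ has the form (15), and (B) follows.

For the van der Pol family, $\tilde g=0$ gives $b_0=0$ and $\beta=-b_1$. Then $\kappa(x^2-1)=2ab_1x^2$, so $\kappa=0$.

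For the full family, an affine change of $x$ and a scaling of $Y$ make $f,g$ monic and remove the term $x^{l-1}$ from $g$. This leaves $e=m+l-1$ parameters. The three normalized coefficients give

$$(m+1)b_1+\beta=0,\qquad (l+1)b_1+2\beta=0,\qquad lb_0=0,$$

so $b=0$ and $\beta=0$, as required. ∎

**Remark**: Put $y=1/Y$. Theorem 4 shows that $y'=xy^3+(x+1)y^2$, which has zero free term, has no general solution in $\mathcal S_1$. Thus quadratures, linear equations, implicit functions and all analytic functions of one variable together do not solve it.

**Theorem 5** Equation (1) with $f_0=0$ and otherwise arbitrary coefficients has a general solution given by an $r$-formula if and only if $r\ge1$. The same holds for equation (2) with arbitrary coefficients. Both statements remain true if particular solutions are known.

**Proof**: By Theorem 3, it suffices to show that $\rho=1$. For $n=3$,

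$$J_0=\frac{P(x,\psi)-\psi'}{f_3\varphi^3},\qquad \psi=-\frac{f_2}{3f_3}.$$

Vary $f_2$ alone. The function $D^kJ_0$ is a nonzero multiple of $f_2^{(k+1)}$ plus terms involving only lower derivatives of $f_2$. Modulo $\delta x$ and $\delta\varphi$, the forms $\delta D^kJ_0$ are therefore triangular combinations of the differentials of the values $f_2^{(i)}(x)$. They span an infinite-dimensional space, so $\rho=1$.

The substitution $y=1/(g_1Y+g_0)$ takes (2) to (1) with $f_0=0$. Adding $(g_1h,g_0h)$ to $(F_1,F_0)$ changes $f_2$ by $-g_1h$ and fixes $f_1$ and $f_3$. Since $h$ is arbitrary, the same argument applies. ∎

## 4. Concluding remark

The general solution sought in [1] does not exist, even in far larger classes of formulas, and the theorems above give the exact cost of one that does. With general polynomial coefficients of degree $d$, the first-kind equation needs a special function of $4d+2$ variables. With arbitrary coefficients, both kinds need a nonlinear auxiliary system containing one arbitrary function. In each case the classical normalization is already the best possible reduction.

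All statements are local and concern finite holomorphic formulas as defined in Section 2. Infinite series, and definite integrals with more parameters than (c) permits, are not covered.
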